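\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}

\title{\bf A Short Proof of the Reconstruction Theorem\\
for Noncommutative Principal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Wagner's Reconstruction Theorem says that, on algebras of smooth functions, his
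noncommutative principal bundles with compact abelian structure group are the
classical ones. The known proof determines the smooth localizations of
$C^\infty(P)$ and their spectra. We give a proof which needs neither: one
direction uses a single point evaluation, the other a single bump function. The
compactness assumption on $P$ becomes superfluous. We also show that a reality
condition, used tacitly in the original proof, cannot be omitted.
\end{abstract}

\section{Introduction}

\subsection*{Noncommutative Principal Bundles}

Local triviality is hard to express in terms of algebras, because a
noncommutative algebra has no obvious open subsets. In his thesis \cite{Wa11},
Wagner replaces restriction to an open subset by \emph{smooth localization}: for
a central element $z$ of a locally convex algebra $A$, he forms
\[
A_{\{z\}}:=C^\infty(\R,A)\big/\overline{\langle 1-tz\rangle}.
\]
Roughly speaking, an action of a compact abelian Lie group $G$ on $A$ is then a
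noncommutative principal (NCP) $G$-bundle if sufficiently many of these
localizations have a unit in each isotypic component. The central result of the
thesis, \cite[Theorem 9.1.13]{Wa11}, justifies this definition.\footnote{The
transgression formula which carries the label ``Main Theorem'' within Chapter 10
of \cite{Wa11} concerns extensions of Lie algebras. It is independent of the
Reconstruction Theorem and is not treated here.}

\begin{theo}{\bf(Reconstruction Theorem).}
Let $G$ be a compact abelian Lie group and $P$ a manifold.
\begin{itemize}
\item[\rm(a)] Each smooth NCP $G$-bundle $(C^\infty(P),G,\alpha)$ is induced by
a principal bundle $(P,P/G,G,\pr,\sigma)$.
\item[\rm(b)] Each principal bundle $(P,M,G,q,\sigma)$ induces a smooth NCP
$G$-bundle $(C^\infty(P),G,\alpha)$.
\end{itemize}
\end{theo}

In \cite{Wa11}, part (a) is stated only for compact $P$. One point in the
definition needs care. When localizing around a character $\chi$, the number
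$\chi(z)$ must be nonzero \emph{and real}. The printed definition omits reality,
but the original proof relies on it, and without it (a) is false
(Remark~\ref{reality} and Example~\ref{sphere}).

\subsection*{Aim of this Note}

The proof in \cite{Wa11} rests on a complete description of the localizations.
For (a), it computes the spectrum of $A_{\{z\}}$ by means of Grothendieck's
isomorphism $C^\infty(\R)\widehat\otimes A\cong C^\infty(\R,A)$ and the
equicontinuity of spectra of continuous inverse algebras (Section 4.3 there). It
also identifies the spectrum of $C^\infty(P)^G$ with $P/G$. Both steps use the
compactness of $P$. For (b), it establishes an isomorphism
$C^\infty(P)_{\{z\}}\cong C^\infty(\{z\neq0\})$ by means of Hadamard's lemma,
extension from a closed submanifold and the open mapping theorem. It then applies
Whitney's theorem on zero sets (Section 4.4 there). The article \cite{Wa13}
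follows the same plan for tori, and \cite{Wa14} builds on it for finite abelian
groups. We know of no other proof.

Our aim is to show that all of these steps can be left out. Two facts, both
visible from the formula for $A_{\{z\}}$, are enough:
\begin{itemize}
\item \emph{Evaluation at $(1/z(p),p)$ is a character of $C^\infty(P)_{\{z\}}$.}
The stabilizer of $p$ fixes this character, and this gives (a). It does not
matter which other characters exist.
\item \emph{The element $z$ is invertible in $A_{\{z\}}$.} If $z$ is a bump
function supported inside a bundle chart, then the fibre coordinates of the
chart, multiplied by $z$, are smooth on all of $P$ and divide $z^2$. This gives
(b). It does not matter which other elements $A_{\{z\}}$ has.
\end{itemize}

The observation that homogeneous units force stabilizers of characters to be
trivial is Wagner's (cf.\ \cite[Chapter 6]{Wa11} and \cite[Section 2]{Wa14}).
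Multiplying a local trivialization by a bump function is a classical device. It
underlies Milnor's join construction \cite{Mi56} and the local-triviality
dimension of Gardella, Hajac, Tobolski and Wu \cite{GHTW18}. Our contribution is
that these ideas yield the theorem without any structure theory of smooth
localization.

\subsection*{Preliminaries and Notation}

Unless stated otherwise, manifolds are smooth, finite-dimensional, Hausdorff and
second countable. Algebras are complex and unital, and a \emph{character} is a
unital homomorphism to $\C$. Spaces of smooth functions carry the topology of
locally uniform convergence of all derivatives, and $\delta_p$ denotes evaluation
at $p$. A map between open subsets of locally convex spaces is \emph{smooth} if
it is continuous and all its iterated directional derivatives exist and are
jointly continuous. A \emph{smooth dynamical system} $(A,G,\alpha)$ is a smooth
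action $\alpha$ of a Lie group $G$ by automorphisms of a locally convex
algebra~$A$.

Throughout, $G$ is a compact abelian Lie group. As in \cite{Wa11}, we write it as
\[
G=G_1\times\cdots\times G_r\subseteq\T^r,\qquad g=(g_1,\dots,g_r),
\]
where each $G_j$ is either the circle $\T$ or the group $C_{n_j}$ of $n_j$-th
roots of unity.

We quote two standard results, both of which the original proof uses as well.

\medskip\noindent
{\bf Quotient Theorem} (\cite[Theorem 1.11.4]{DK00}). \emph{If $\sigma$ is a
smooth free right action of a compact Lie group $G$ on a manifold $P$, then $P/G$
has a manifold structure for which $(P,P/G,G,\pr,\sigma)$ is a principal bundle.}

\medskip\noindent
{\bf Exponential Law} (\cite[Proposition I.2 and Appendix A]{NeWa08}). \emph{Let
$N$ be a manifold, $E$ a locally convex space and $X$ a manifold modelled on a
locally convex space. A map $X\to C^\infty(N,E)$ is smooth if and only if the
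associated map $X\times N\to E$ is smooth. In particular, the evaluation map
$C^\infty(N,E)\times N\to E$ is smooth. Moreover,
$C^\infty(\R,C^\infty(N,E))\cong C^\infty(\R\times N,E)$ as locally convex
spaces.}

\subsection*{Outline}

Section~\ref{systems} recalls, with proofs, how actions on $P$ correspond to
actions on $C^\infty(P)$. Section~\ref{concept} contains the definitions, and
Section~\ref{reconstruction} the proof of the theorem. Section~\ref{comments} is
not needed for that proof. It contains the counterexample mentioned above and a
short derivation of the localization theorem which we have bypassed.

\section{Smooth Dynamical Systems}\label{systems}

The two lemmas of this section are classical (cf.\ \cite[\S35]{KMS93} and
\cite[Section 6.1]{Wa11}). We include the usual proofs.

\begin{lemma}\label{characters}{\bf(Characters).}
Each character $\chi$ of $C^\infty(N)$, where $N$ is a manifold, is a point
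evaluation.
\end{lemma}

\begin{proof}
Choose a proper smooth function $h:N\to\R$. Then $f_0:=h-\chi(h)$ lies in
$\ker\chi$ and has a compact zero set. If the functions in $\ker\chi$ had no
common zero, then already finitely many of them, $f_0,\dots,f_k$, would have
none. The ideal $\ker\chi$ would then contain the unit $\sum_i f_i\overline{f_i}$,
which is absurd. So all the functions $f-\chi(f)$ vanish at some point $p$, that
is, $\chi=\delta_p$.
\end{proof}

\begin{lemma}\label{actions}{\bf(Induced actions).}
For a manifold $N$, the formula $(\alpha(g)f)(p)=f(p.g)$ defines a bijection
between smooth right actions $\sigma:(p,g)\mapsto p.g$ of $G$ on $N$ and smooth
dynamical systems $(C^\infty(N),G,\alpha)$.
\end{lemma}

\begin{proof}
If $\sigma$ is smooth, then $(g,f,p)\mapsto f(p.g)$ is smooth, and so is $\alpha$
by the Exponential Law.

Conversely, let $\alpha$ be given. By Lemma~\ref{characters}, there is a unique
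right action $\sigma$ with $\delta_{p.g}=\delta_p\circ\alpha(g)$. For each
$f\in C^\infty(N)$, the function $f\circ\sigma:(p,g)\mapsto(\alpha(g)f)(p)$ is
smooth. Since the sets $\{f\neq0\}$ form a basis of the topology, $\sigma$ is
continuous. Since coordinate functions agree locally with elements of
$C^\infty(N)$, it is smooth.
\end{proof}

\section{The Concept of NCP Bundles}\label{concept}

We now recall Wagner's definitions \cite[Sections 4.2, 4.6 and 9.1]{Wa11}. Given a
smooth dynamical system $(A,G,\alpha)$, we write $Z$ for the algebra of
$G$-invariant central elements of $A$.

\begin{definition}{\bf(Smooth localization).}
Let $z\in Z$ and let $t$ be the coordinate on $\R$. Let $I_z$ be the closed ideal
of $C^\infty(\R,A)$ generated by $1-tz$. We put
\[
A_{\{z\}}:=C^\infty(\R,A)/I_z,\qquad \alpha_{\{z\}}(g)[F]:=[\alpha(g)\circ F].
\]
The action is well defined because $1-tz$ is invariant. Regarding elements of $A$
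as constant functions, we obtain an equivariant homomorphism $A\to A_{\{z\}}$,
$a\mapsto[a]$, and we have
\begin{equation}\label{inverse}
[t]\,[z]=1.
\end{equation}
For $A=C^\infty(P)$ we identify $C^\infty(\R,A)$ with $C^\infty(\R\times P)$. The
action of $G$ on this algebra is induced by $(t,p).g=(t,p.g)$.
\end{definition}

\begin{lemma}\label{smooth}
If $A=C^\infty(P)$ and $z\in Z$, then the action $\alpha_{\{z\}}$ is smooth.
\end{lemma}

\begin{proof}
The action $\beta$ of $G$ on $C^\infty(\R\times P)$ is smooth by
Lemma~\ref{actions}. Let $\pi$ be the quotient map onto $A_{\{z\}}$ and
$L:=\id_G\times\pi$, so that $\alpha_{\{z\}}\circ L=\pi\circ\beta$. In a chart of
$G$, the map $L$ is given by a continuous, open, linear surjection. By lifting
points and directions along $L$, we see that all iterated directional derivatives
of $\alpha_{\{z\}}$ exist and satisfy
\[
d^k\alpha_{\{z\}}\circ(L\times\cdots\times L)=d^k(\pi\circ\beta),\qquad k\geq0.
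\]
They are continuous because $L\times\cdots\times L$ is an open surjection.
\end{proof}

\begin{definition}\label{trivial}{\bf(Trivial NCP $G$-bundles).}
A smooth dynamical system $(A,G,\alpha)$ is a \emph{smooth trivial NCP
$G$-bundle} if there are units $a_1,\dots,a_r\in A$ with the following
properties:
\begin{itemize}
\item[(T1)] $\alpha(g)a_j=g_j\,a_j$ for all $g\in G$ and all $j$.
\item[(T2)] If $G_j=C_{n_j}$, then $a_j^{n_j}=b_j^{n_j}$ for some $G$-invariant
$b_j\in A$.
\end{itemize}
\end{definition}

This is \cite[Definition 9.1.2]{Wa11} written in coordinates. That definition
asks for a unit in every isotypic component belonging to the torus part of $G$,
and the monomials in the $a_j^{\pm1}$ provide such units.

\begin{definition}\label{NCP}{\bf(NCP $G$-bundles).}
A smooth dynamical system $(A,G,\alpha)$ is a \emph{smooth NCP $G$-bundle} if
every character $\chi$ of $Z$ admits an element $z\in Z$ such that
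$\chi(z)\in\R\setminus\{0\}$ and $(A_{\{z\}},G,\alpha_{\{z\}})$ is a smooth
trivial NCP $G$-bundle.
\end{definition}

\begin{remark}\label{reality}{\bf(The reality condition).}
In \cite[Definition 9.1.4]{Wa11} only $\chi(z)\neq0$ is written. However, the
proof there evaluates functions of the real variable $t$ at $1/\chi(z)$
(cf.\ \cite[Theorem 4.3.14 and Proposition 9.1.11]{Wa11}), so it presupposes that
this number is real. For $A=C^\infty(P)$ one could also require $z$ to be
real-valued everywhere. The proof below covers both readings: in (a) it uses only
that $\chi(z)$ is real and nonzero, and in (b) it produces a real-valued $z$.
\end{remark}

\section{Reconstruction of Principal Bundles}\label{reconstruction}

We can now prove the theorem, for manifolds which need not be compact.

\begin{theorem}\label{main}{\bf(Reconstruction Theorem).}
Let $P$ be a manifold. Let $\sigma$ be a smooth right action of $G$ on $P$ and
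$(C^\infty(P),G,\alpha)$ a smooth dynamical system which correspond to each other
as in Lemma~\ref{actions}.
\begin{itemize}
\item[\rm(a)] If $(C^\infty(P),G,\alpha)$ is a smooth NCP $G$-bundle, then
$(P,P/G,G,\pr,\sigma)$ is a principal bundle.
\item[\rm(b)] If $(P,M,G,q,\sigma)$ is a principal bundle, then
$(C^\infty(P),G,\alpha)$ is a smooth NCP $G$-bundle.
\end{itemize}
\end{theorem}

\begin{proof}
We write $A:=C^\infty(P)$.

(a) By the Quotient Theorem, it suffices to show that $\sigma$ is free. Suppose
that $p.g=p$. Definition~\ref{NCP}, applied to the character $\delta_p|_Z$,
provides $z\in Z$ with $z(p)\in\R\setminus\{0\}$ and units $a_j\in A_{\{z\}}$
satisfying (T1). Evaluation at the point $(1/z(p),p)$ of $\R\times P$ is
continuous and annihilates $1-tz$. It therefore defines a character
\[
\varepsilon:A_{\{z\}}\to\C,\qquad \varepsilon([F]):=F\bigl(1/z(p),p\bigr).
\]
Since $g$ fixes this point, we have
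$\varepsilon\circ\alpha_{\{z\}}(g)=\varepsilon$, and hence
\[
\varepsilon(a_j)=\varepsilon\bigl(\alpha_{\{z\}}(g)a_j\bigr)=g_j\,\varepsilon(a_j).
\]
As $a_j$ is a unit, $\varepsilon(a_j)\neq0$. Thus $g_j=1$ for all $j$, that is,
$g=1$.

(b) Let $\chi$ be a character of $Z$. The fibres of $q$ are the orbits and $q$
has smooth local sections, so $h\mapsto h\circ q$ is an isomorphism
$C^\infty(M)\to Z$. By Lemma~\ref{characters}, there is a point $m\in M$ with
$\chi(h\circ q)=h(m)$ for all $h$. Choose a bundle chart over an open
neighbourhood $U$ of $m$, and denote its $G$-component by
\[
(\tau_1,\dots,\tau_r):q^{-1}(U)\to G,\qquad \tau_j(p.g)=g_j\,\tau_j(p).
\]
Choose a smooth function $h:M\to\R$ with $h(m)=1$ and $\supp h\subseteq U$, and
put $z:=h\circ q$. Then $z\in Z$ and $\chi(z)=1$. Since
$\supp z\subseteq q^{-1}(U)$, the functions $f_j:=z\tau_j$, extended by zero, are
smooth on $P$. They satisfy
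\[
f_j\overline{f_j}=z^2,\qquad \alpha(g)f_j=g_jf_j,\qquad
f_j^{n_j}=z^{n_j}\ \text{ if }G_j=C_{n_j}.
\]
By the first identity and \eqref{inverse}, $a_j:=[f_j]$ is a unit of $A_{\{z\}}$,
with inverse $[t^2\overline{f_j}]$. The second identity gives (T1), and the third
gives (T2) with $b_j:=[z]$. Together with Lemma~\ref{smooth}, this shows that
$(A_{\{z\}},G,\alpha_{\{z\}})$ is a smooth trivial NCP $G$-bundle.
\end{proof}

\begin{remark}{\bf(Variants of the definition).}
(a) In \cite{Wa14}, condition (T2) is replaced by $a_j^{n_j}=1$. Our proof covers
this version as well: part (a) does not use (T2), and in part (b) one takes
$a_j:=[tf_j]$.

(b) One may also let $t$ range over $\C$ instead of $\R$ in the definition of
$A_{\{z\}}$. Then the same proof works under the condition $\chi(z)\neq0$ alone.
\end{remark}

\section{Some Comments on Smooth Localization}\label{comments}

Nothing in this section has been used above. We first show that the reality
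condition is needed.

\begin{example}\label{sphere}{\bf(Rotations of the sphere).}
Suppose that Definition~\ref{NCP} only asked for $\chi(z)\neq0$. The constant
$z=i$ gives $A_{\{z\}}=0$, so every system would qualify. Excluding the zero
algebra does not help. Let $G=\T$ act on
\[
P:=\{(w,x)\in\C\times\R:\ |w|^2+x^2=1\}
\]
by $(w,x).g:=(wg,x)$, and put $A:=C^\infty(P)$ and $z:=1+ix$. Since $z$ is a unit
of $Z$, no character of $Z$ vanishes on it. The function $1-tz$ vanishes exactly
where $t=1$ and $x=0$. Evaluation at such a point shows that $A_{\{z\}}\neq0$.
Moreover, $D:=|w|^2+|1-tz|^2$ is positive on $\R\times P$, and
\[
w\cdot\frac{\overline w}{D}=1-(1-tz)\cdot\frac{\overline{1-tz}}{D}.
\]
So $[w]$ is a unit satisfying (T1), and $(A_{\{z\}},\T,\alpha_{\{z\}})$ is a
smooth trivial NCP $\T$-bundle. Nevertheless, the action on the compact manifold
$P$ fixes both poles.
\end{example}

The localization theorem \cite[Corollary 4.4.3 and Theorem 5.2.4]{Wa11} is of
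independent interest. Its scalar case is familiar from the theory of
$C^\infty$-rings \cite{MoRe86}. It also has a short proof, in which an explicit
extension operator replaces the partition of unity and the open mapping theorem.
The division step is Hadamard's formula, as in \cite{Wa11}.

\begin{proposition}{\bf(Localization of algebra bundles).}
Let $\mathbb{A}\to M$ be a smooth algebra bundle whose fibre is a Fr\'echet
algebra. Let $\Gamma\mathbb{A}$ be its algebra of smooth sections, topologized by
means of bundle charts. If $f\in C^\infty(M,\R)$ and $U:=\{f\neq0\}$, then
\[
R:C^\infty(\R,\Gamma\mathbb{A})\to\Gamma(\mathbb{A}|_U),\qquad
(RF)(m):=F\bigl(1/f(m)\bigr)(m),
\]
induces an isomorphism $(\Gamma\mathbb{A})_{\{f\}}\cong\Gamma(\mathbb{A}|_U)$ of
Fr\'echet algebras.
\end{proposition}

\begin{proof}
By the Exponential Law in bundle charts, $C^\infty(\R,\Gamma\mathbb{A})$ is the
space of smooth maps $(t,m)\mapsto F(t,m)\in\mathbb{A}_m$, with locally uniform
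convergence of all derivatives. In particular, $R$ is a continuous homomorphism,
and it annihilates $1-tf$. It remains to prove two assertions.

(i) \emph{The map $R$ has a continuous linear right inverse.} Choose
$\kappa\in C^\infty(\R,\R)$ with $\kappa(1)=1$ and
$\supp\kappa\subseteq[\frac12,2]$. For $s\in\Gamma(\mathbb{A}|_U)$ put
\[
(Es)(t,m):=\kappa\bigl(tf(m)\bigr)\,s(m)\quad\text{for } m\in U,
\qquad (Es)(t,m):=0\quad\text{for } m\notin U.
\]
The set $S:=\{\frac12\leq tf\leq2\}$ is closed in $\R\times M$ and contained in
$\R\times U$. Since $Es$ vanishes outside $S$, it is smooth. For compact
$K\subseteq\R\times M$, the set $K\cap S$ projects to a compact subset of $U$, so
$E$ is continuous by the Leibniz rule. Clearly $RE=\id$.

(ii) \emph{If $RF=0$, then $1-tf$ divides $F$.} On the open set $\{tf\neq1\}$ put
$H:=F/(1-tf)$. On $\R\times U$ put
\[
H(t,m):=-\frac1{f(m)}\int_0^1(\partial_tF)\Bigl(ut+\frac{1-u}{f(m)},\,m\Bigr)\,du .
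\]
Both expressions are smooth, and the two open sets cover $\R\times M$. Since
$F(1/f(m),m)=0$, the expressions agree on the overlap by the fundamental theorem
of calculus. Thus $H$ is smooth and $F=(1-tf)H$.

By (ii), $\ker R=I_f$. By (i), the injective map induced by $R$ has the
continuous inverse $s\mapsto[Es]$.
\end{proof}

\end{document}
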